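\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Equilibria of solid configurations of charges]{The number of equilibria of a solid configuration of point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We show that $n$ positive point charges of comparable size which fill a convex body in
 $\R^3$, with spacing bounded above and below, have
\[
   n+O(n^{1-\varepsilon})
\]
 equilibrium points. No genericity is assumed, and degenerate equilibria are counted.
 Earlier upper bounds were exponential in $n$.
 The main step is to prove that the field of an infinite separated configuration of
 positive density has only isolated zeros.
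\end{abstract}
\maketitle

\section*{Introduction}

Khovanskii~\cite{Kh} showed that a simple system of equations has few real solutions,
however many complex ones it has.
Bihan and Sottile~\cite{BS}, and then Bates, Bihan and Sottile~\cite{BBS}, found the right
order of growth for equations $\sum_i b_{i,j}\log|p_i|=0$ in a fixed number of variables.
Their bounds are polynomial in the number of linear functions $p_i$.
The proofs use that the derivatives of such sums are rational, and they break down when the
logarithm is replaced by a fractional power.

The classical problem of this second kind is to count the critical points, or
{\it equilibria}, of the Coulomb potential of $n$ point charges in $\R^3$.
Maxwell~\cite[\S113]{Ma} proposed the bound $(n-1)^2$.
Gabrielov, Novikov and Shapiro~\cite{GNS} obtained $2^{O(n^2)}$ from fewnomial theory.
This was lowered to $2^{O(n)}$ in~\cite{Zo,EFO}.
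Recently Arathoon, Ball and Kvalheim~\cite{ABK} disproved Maxwell's bound for $n=5$, and
Enciso and Peralta-Salas~\cite{EP} proved that charges of one sign have finitely many
equilibria.
Polynomial bounds are known for the restriction of the potential to a line~\cite{BKLNZ}.

We determine the asymptotic number of equilibria when the charges form a solid, such as a
convex piece of a crystal, a quasicrystal or a glass. It is
\[
   n+O(n^{1-\varepsilon})\,.
\]
Thus Maxwell's bound holds for every sufficiently large solid with given parameters, and the
count is asymptotic to the minimum $n-1$ that Morse theory allows~\cite{MC}.
We also show that a periodic crystal of positive charges in a neutralizing background has
finitely many equilibria per cell.
These results fall short of a polynomial bound for arbitrary configurations, as our method
says nothing about the inside of a large cavity.
Our constants are not effective, and we do not improve the bounds of~\cite{BS,BBS}.

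The difficulty is to exclude curves of equilibria for the infinite configurations that arise
as limits of large solids.
From~\cite{EP} we take the idea of studying $W=\sum q_a|x-a|^{-3}$ on the complexified curve.
For an infinite configuration that curve need not be algebraic, and the sum diverges
logarithmically.
The new point is that this divergence can be used.
It confines the points where the real part of a truncation of $W$ is large to a thin set, on
which the maximum principle forces faster than polynomial growth.

Section 1 contains the statements and reduces the count to a theorem on infinite
configurations. Section 2 proves that theorem.

\section{Equilibria of solid configurations}

Fix $\kappa\geq1$.
A {\it configuration} is a non-empty set $A\subset\R^3$ whose points are at mutual distance
at least $1$, together with charges $1\leq q_a\leq\kappa$ for $a\in A$.
If $A$ is finite, its {\it Coulomb potential} is
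\begin{equation}\label{Eq:V}
   V(x)\ =\ \sum_{a\in A}\frac{q_a}{|x-a|}\,.
\end{equation}
The equilibria lie in the convex hull $\conv A$.
Write $B(x,r)$ for the closed ball.
A configuration of $n$ charges is {\it solid} if
\begin{equation}\label{Eq:solid}
   |A\cap B(x,\kappa r)|\ \geq\ r^3
   \qquad\mbox{for all } x\in\conv A \mbox{ and } 1\leq r\leq n^{1/3}\,.
\end{equation}
Its diameter is then at most $\kappa n^{1/3}$.
For example, let $D$ be a convex body and let $\Gamma$ be a configuration that meets every
ball of some fixed radius.
Then $\Gamma\cap tD$ is solid for all large $t$, for a $\kappa$ independent of $t$.

\begin{theorem}\label{Thm:count}
 There are $C,\varepsilon>0$, depending only on $\kappa$, such that the number $N$ of
 equilibria of any solid configuration of $n$ charges satisfies
 $|N-n|\leq Cn^{1-\varepsilon}$.
\end{theorem}

This rests on a local bound.

\begin{theorem}\label{Thm:local}
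 The number of equilibria of a solid configuration in a ball of radius $1$ is bounded by a
 constant depending only on $\kappa$.
\end{theorem}

The local bound rests in turn on a statement about limits.
Since the charges are separated, for $x\in\R^3$ and $1\leq s\leq r$ we have
\begin{equation}\label{Eq:packing}
  \sum_{s\leq|a-x|\leq r}|a-x|^{-k}\ \leq\
  \begin{cases} Cr & (k=2),\\ C\log(2r/s) & (k=3),\\ C/s & (k=4).\end{cases}
\end{equation}
So the termwise third derivatives of~\eqref{Eq:V} converge for every configuration.
A {\it potential} of an infinite configuration $A$ is a real function on $\R^3\setminus A$
with these third derivatives.
We get one by subtracting from each distant term its quadratic Taylor polynomial at $0$, and
we may then add any real polynomial of degree at most two.
Say that $A$ has {\it positive density} if $\liminf_{r\to\infty}r^{-3}|A\cap B(0,r)|>0$.

\begin{theorem}\label{Thm:isolated}
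 Let $V$ be a potential of a configuration of positive density, or the Coulomb potential of
 a finite configuration.
 Then every real critical point of $V$ is an isolated zero of the holomorphic extension of
 $\nabla V$ to a neighborhood in $\C^3$.
\end{theorem}

The finite case is essentially in~\cite{EP}; our proof covers it at no extra cost.
The theorem applies to a configuration that is periodic under a lattice of rank three, with
$V$ the periodic solution of $-\Delta V=4\pi(\sum q_a\delta_a-\mathrm{const})$.
Indeed, a third derivative of $V$ and the corresponding series differ by a periodic harmonic
function of mean zero.
Hence $V$ has finitely many critical points in each cell.

In the next proof, $C$ and $c$ are positive constants depending only on $\kappa$.
We pair charges with nearby equilibria, as has been done for zeros and critical points of
random polynomials~\cite{Ha}.
The exceptions are controlled by a porosity argument of the kind used for free boundaries in
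the obstacle problem.

\begin{proof}[Proof that Theorem~$\ref{Thm:local}$ implies Theorem~$\ref{Thm:count}$]
 We may assume that $n$ is large. Put $L=\log n$ and, for a large constant $C_0$,
\[
   E(x)\ :=\ \sum_{a\in A}\frac{q_a(a-x)}{\max(|x-a|,1)^3}\,,\qquad
   X\ :=\ \{x\in\conv A: |E(x)|\leq C_0L\}\,.
\]
 At distance at least $\frac14$ from $A$ we have $|E-\nabla V|\leq C$, so any equilibrium
 there lies in $X$.

 Let $a\in A\setminus X$, and let $G$ be the gradient of $V-q_a/|x-a|$.
 Then $G(a)=E(a)$, and $\|DG\|\leq CL$ on $B(a,\frac14)$ by~\eqref{Eq:packing}.
 Thus $|G|\geq C_0L/2$ on this ball.
 A point $a+y$ of the ball is an equilibrium exactly when
\[
   y\ =\ \sqrt{q_a}\;G(a+y)\,|G(a+y)|^{-3/2}\,.
\]
 The right side is a contraction of $B(0,\frac14)$ into itself, so $B(a,\frac14)$ contains
 exactly one equilibrium.
 All remaining equilibria are within $\frac14$ of $X$, and all remaining charges lie in $X$.
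 By Theorem~\ref{Thm:local}, it suffices to cover $X$ with $Cn^{1-\varepsilon}$ unit cubes.

 We claim that if $x_0\in X$ and $L^2\leq r\leq n^{1/3}$, then $B(x_0,3\kappa r)$ contains a
 ball of radius $cr$ disjoint from $X$.
 Let $M=|E(y)|$ be the maximum of $|E|$ on $B(x_0,2\kappa r)$.
 We have $\operatorname{div}E=-3\sum q_a\mathbf{1}_{B(a,1)}$, so the divergence theorem
 and~\eqref{Eq:solid} give $M\geq cr$.
 Write $E=E_1+E_2$, where $E_1$ comes from the charges in $B(x_0,6\kappa r)$.
 On $B(x_0,3\kappa r)$, the estimates~\eqref{Eq:packing} give $|E_1|\leq Cr$ and
 $DE_2=DE_2(x_0)+O(1)$.
 Since $|E_2|\leq CM$ on $B(x_0,2\kappa r)$, it follows that $\|DE_2\|\leq CM/r$ on
 $B(x_0,3\kappa r)$.

 Now let $\theta$ be a small constant and $|y'-y|\leq\theta r$.
 Treating the charges within $2\theta r$ of $y$ separately, we get
 $|E_1(y')-E_1(y)|\leq C\theta r\log(2/\theta)$ from~\eqref{Eq:packing}. Therefore
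\[
   |E(y')|\ \geq\ M-C\theta M\log(2/\theta)\ \geq\ M/2\ >\ C_0L\,,
\]
 which proves the claim.

 Fix a large odd integer $\nu$, and divide a cube of side $s\in[10\kappa L^2,n^{1/3}]$ into
 $\nu^3$ equal cubes.
 One of them misses $X$: if the central one does not, apply the claim there with
 $r=s/(10\kappa)$.
 Start with $C$ cubes of side $n^{1/3}$ covering $\conv A$, and subdivide until the side is
 less than $10\kappa L^2$.
 This covers $X$ with $Cn^{\beta}L^6$ unit cubes, where
 $\beta=\log(\nu^3-1)/\log\nu^3<1$.
\end{proof}

\begin{proof}[Proof that Theorem~$\ref{Thm:isolated}$ implies Theorem~$\ref{Thm:local}$]
 Otherwise there are solid configurations $A_j$ of $n_j$ charges, each with at least $j$
 equilibria in a ball whose radius tends to $0$.
 We pass to subsequences freely.
 After translations, these balls tend to the origin, $0\in\conv A_j$, and either $0\in A_j$
 for all $j$ or the $A_j$ avoid a fixed neighborhood of $0$.
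 Let $m_j$ be the charge at $0$ in the first case, and let $m_j=0$ in the second.

 The $A_j$ and their charges converge locally to a configuration $A$.
 Either $n_j$ is constant and the $A_j$ are uniformly bounded, or $n_j\to\infty$ and $A$ has
 positive density by~\eqref{Eq:solid}.
 Near $0$, and up to an additive constant, the Coulomb potential of $A_j$ is
\[
   \frac{m_j}{|x|}+P_j(x)+R_j(x)\,.
\]
 Here $P_j$ is a real harmonic polynomial of degree at most two with $P_j(0)=0$, and
 $R_j=O(|x|^3)$.
 By~\eqref{Eq:packing}, the $R_j$ converge uniformly on a complex ball about $0$ to a
 function $R$ whose third derivatives are those of $\sum_{a\in A\setminus\{0\}}q_a/|x-a|$.

 Suppose first that $P_j\to P$.
 As equilibria tend to $0$, we must have $m_j=0$.
 By Theorem~\ref{Thm:isolated}, the origin is an isolated complex zero of $\nabla(P+R)$.
 For large $j$, its multiplicity bounds the number of nearby zeros of $\nabla(P_j+R_j)$.
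 This is a contradiction.

 So $\|P_j\|\to\infty$, which forces $n_j\to\infty$, and $P_j/\|P_j\|\to\overline P\neq0$.
 Let $\Lambda_j\subset\C^3\times\C^3$ be the Zariski closure of
\[
   \{(x,\ \nabla P_j(x)-m_jx/r^3)\ :\ r^2=x\cdot x\neq0\}\,,
\]
 where the dot is the bilinear product.
 These are threefolds of bounded degree on which $\omega=\sum dy_k\wedge dx_k$ vanishes.
 By compactness of the space of cycles of bounded degree~\cite{Ch}, they converge, as sets
 and as currents, to a cycle supported on an algebraic set $\Lambda$ of pure dimension three.
 The form $\omega$ vanishes on each component of $\Lambda$.
 Equilibria give zeros of $g_j:=y+\nabla R_j(x)$ on $\Lambda_j$, so the origin is a zero of
 $g:=y+\nabla R(x)$ on $\Lambda$.

 This zero is not isolated.
 If it were, then near the origin $g_j|_{\Lambda_j}$ would be a branched covering of a fixed
 small ball for all large $j$.
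 Its degree would be at most a constant times the volume of $\Lambda_j$ in a fixed ball.
 That volume is bounded, as is $\deg\Lambda_j$, whereas $g_j$ has at least $j$ zeros.
 Thus some component $\Lambda'$ of $\Lambda$ contains a germ of a curve through the origin
 on which $y=-\nabla R(x)$.

 On $\Lambda_j$ we have $x\times(y-\nabla P_j)=0$ and
 $(x\cdot x)^3(y_k-\partial_kP_j)^2=m_j^2x_k^2$.
 Write $\nabla\overline P=Hx+b$.
 In the limit, the projection of $\Lambda$ to the $x$-space lies in
\[
   \{0\}\ \cup\ \{Hx+b=0\}\ \cup\
   \bigcup_{\lambda\in\C}\{x\cdot x=0,\ Hx+b=\lambda x\}\,.
\]
 The matrix $H$ is real, symmetric and traceless, and $(H,b)\neq0$.
 So the second set is at most a line defined over $\R$.
 Diagonalize $H$, with eigenvalues $h_k$.
 If $\lambda$ is not an eigenvalue, then $x$ is determined by $\lambda$ and
 $x\cdot x=\sum b_k^2/(h_k-\lambda)^2$.
 These $\lambda$ contribute finitely many points in all.
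 If $\lambda$ is an eigenvalue, then $Hx+b=\lambda x$ defines at most a plane over $\R$.
 Hence near $0$ the projection of $\Lambda$ lies in finitely many lines $\C e$, with $e$
 real or $e\cdot e=0$.

 It follows that $x=te$ on $\Lambda'$ for one such $e$.
 There $\omega=d(y\cdot e)\wedge dt=0$, so $y\cdot e$ and $t$ are algebraically dependent on
 $\Lambda'$.
 Therefore the derivative of $\phi(t):=R(te)$ is an algebraic function. However,
\[
   \phi'''\ =\ \sum_{a\in A\setminus\{0\}}\frac{q_a}{|a|}\bigl(\pi_a^{-1/2}\bigr)'''\,,
   \qquad \pi_a(t)\ :=\ 1-2t\,\frac{a\cdot e}{|a|^2}+t^2\,\frac{e\cdot e}{|a|^2}\,.
\]
 The polynomial $\pi_a$ is constant only for $a$ on one real line, and its roots tend to
 infinity with $a$.
 If $\pi_a$ and $\pi_{a'}$ share a root then they are equal.
 Indeed, both are linear when $e\cdot e=0$, and both are non-negative real quadratics when
 $e$ is real.
 As the charges are positive, singular terms cannot cancel.
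 So the continuation of $\phi'''$ is unbounded near each of infinitely many points, which is
 impossible for an algebraic function.
\end{proof}

\section{Proof of Theorem~\ref{Thm:isolated}}

Suppose that $0\notin A$ is a critical point of $V$ which is not isolated in $\C^3$.
Let $K$ be large.
Constants may now depend on $V$, but not on $K$. Put
\[
   \Omega:=\{x\in\C^3:|x|<3K\}\,,\qquad A_K:=A\cap B(0,10K)\,,\qquad
   p_a(x):=(x-a)\cdot(x-a)\,.
\]
We always write $x=\xi+i\eta$ with $\xi,\eta\in\R^3$.

Let $F:=V-\sum_{a\in A_K}q_a/|x-a|$, which is zero when $A$ is finite.
We have $|p_a(x)/|a|^2-1|<0.9$ for $|x|\leq0.35|a|$.
So $F$ extends holomorphically to $\Omega$, and Cauchy's estimates and~\eqref{Eq:packing}
bound its third derivatives there by $C/K$.
Since $|\nabla F(0)|\leq CK$ and $\|\nabla^2F(0)\|\leq C\log K$, we obtain
\begin{equation}\label{Eq:F}
   \nabla^2F\ =\ \nabla^2F(0)+O(1)\qquad\mbox{and}\qquad |\nabla F|\ \leq\ CK\log K
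   \qquad\mbox{on }\Omega\,.
\end{equation}

The equations $r_a^2=p_a(x)$ for $a\in A_K$ define a finite branched cover of $\Omega$.
On it, with $w_a:=q_a/r_a^3$, the equation $\nabla V=0$ reads
\begin{equation}\label{Eq:crit}
   \sum_{a\in A_K}w_a(x-a)\ =\ \nabla F(x)\,.
\end{equation}
After clearing denominators, this defines a closed analytic set which has positive dimension
at the point $x=0$, $r_a=|a|$.
Cutting with coordinate hyperplanes if necessary, we find in it a closed irreducible curve
through that point.
Let $S$ be its normalization, with base point $s_0$.
The map $x\colon S\to\Omega$ is proper, no $r_a$ vanishes identically,
and~\eqref{Eq:crit} holds on $S$. Define
\[
   W\ :=\ \sum_{a\in A_K}w_a\,,\qquad h\ :=\ K/\log^2K\,,\qquad \delta\ :=\ K^{-7/4}\,.
\]
For $\tau>0$, let $T(\tau)$ be the set of $x\in\Omega$ such that $|p_a(x)|\leq\tau$ for at
least three $a\in A_K$.
The thin set mentioned in the Introduction is
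\[
   \Theta\ :=\ \{x\in\Omega:|\eta|\leq h\}\ \cup\ T(\delta)\,.
\]

\begin{lemma}\label{L:estimate}
 There is a constant $\gamma>0$ such that the following hold for large $K$.
 \begin{enumerate}
  \item[$(1)$] $W$ is holomorphic on $S$, and $|W|\leq K^C$ where $|x|\leq K$.
  \item[$(2)$] $\Re W\leq W(s_0)-\gamma$ where $x\notin\Theta$.
  \item[$(3)$] There are a number $0<\ell\leq Ch$ and a smooth real function $\Psi$ on
    $\Omega$ whose Levi form is at least $|v|^2$ on $\Theta$, such that
    $|\Psi(x)-\Psi(x')|\leq\ell^2/2$ whenever $|x-x'|\leq\ell$.
 \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{Thm:isolated}$]
 The function $u:=\Re W-W(s_0)+\gamma$ is harmonic on $S$.
 Let $s_1\in S$ have $u(s_1)>0$ and lie over a point $x_1$ with $|x_1|\leq K$.
 The open set $D:=\{u>0,\ |x-x_1|<\ell\}$ is relatively compact in $S$, and it lies over
 $\Theta$ by (2). By (3), the function
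\[
   \beta\ :=\ \frac{|x-x_1|^2+\Psi(x_1)-\Psi(x)}{\ell^2}+\frac12
\]
 is superharmonic on $D$, and $\beta\geq|x-x_1|^2/\ell^2$ on $\overline D$.
 If $M$ is the maximum of $u$ on $\overline D$, then $u\leq M\beta$ on $\partial D$, and so
 $u(s_1)\leq M/2$.

 Thus we can double $u$ while moving $x$ by at most $\ell$.
 Start at $s_0$ and do this $\lfloor K/\ell\rfloor\geq c\log^2K$ times.
 We reach a point with $|x|\leq K$ and $u\geq\gamma\,2^{c\log^2K}$.
 For large $K$ this contradicts (1).
\end{proof}

To prove Lemma~\ref{L:estimate}, we represent $x=\xi+i\eta$ by the real circle with center
$\xi$ and radius $|\eta|$ in the plane orthogonal to $\eta$.
Let $d(a)$ be the distance from $a$ to this circle. We have
\begin{equation}\label{Eq:p}
   p_a(x)\ =\ |\xi-a|^2-|\eta|^2+2i\,\eta\cdot(\xi-a)\,.
\end{equation}
In cylindrical coordinates $(\varrho,\zeta)$ for $a$ about the axis of the circle, this gives
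$|p_a|^2=((\varrho-|\eta|)^2+\zeta^2)((\varrho+|\eta|)^2+\zeta^2)$.
Together with the separation of the charges, it follows that
\begin{equation}\label{Eq:circle}
  |p_a|\ \geq\ d(a)\max(d(a),|\eta|)\,,\qquad
  |\{a\in A: d(a)\leq s\}|\ \leq\ C(|\eta|+s)s^2\quad(s\geq1)\,.
\end{equation}

\begin{lemma}\label{L:near}
 There is a constant $0<c_0<10^{-3}$ with the following properties.
 Let $x\in\C^3$, and let $I$ be a set of charges with $|p_a(x)|\leq c_0$ for $a\in I$.
 \begin{enumerate}
  \item[$(1)$] Suppose that $|I|\leq2$ and $r_a^2=p_a(x)\neq0$ for $a\in I$.
    Put $y=\sum_{a\in I}w_a(x-a)$.
    Then $|r_a|^{-1}\leq C(1+|y|)$ for $a\in I$, and $|r_a|^{-1}\leq C|y|^{1/3}$ if
    $|\eta|\geq1$.
  \item[$(2)$] If $|I|=3$, then $\max_{a\in I}|(x-a)\cdot v|\geq c|v|/|\eta|$ for all
    $v\in\C^3$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 If $I=\{a\}$, then (1) follows from $|x-a|\geq\max(|r_a|,|\eta|)$.
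 By~\eqref{Eq:circle}, every $a\in I$ has $d(a)<0.04$.
 So $|I|\geq2$ implies $|\eta|\geq0.46$.

 Let $I=\{a,b\}$ and $e=(a-b)/|a-b|$.
 Write $x-a=te+x'$ with $x'\cdot e=0$.
 From $p_a=t^2+x'\cdot x'$ we get $|x-a|^2\leq|p_a|+2|x'|^2$, and so $|x'|\geq|x-a|/2$. Now
\[
   y\ =\ (w_a+w_b)(x-a)+w_b(a-b)\,.
\]
 The component orthogonal to $e$ gives $|w_a+w_b|\,|x-a|\leq2|y|$.
 Hence $|w_b|\leq3|y|$, and likewise $|w_a|\leq3|y|$. This proves (1).

 For (2), take coordinates in which $\xi=0$ and $\eta=(0,0,t)$ with $t>0$.
 For a point $a'=t(\cos\theta,\sin\theta,0)$ of the circle,
 $(x-a')\cdot v=te^{-i\theta}f(e^{i\theta})$, where
\[
   f(z)\ =\ -\tfrac12(v_1-iv_2)z^2+iv_3z-\tfrac12(v_1+iv_2)\,.
\]
 The points $a'$ nearest to the three charges give values of $e^{i\theta}$ at mutual distance
 at least $0.9/t$.
 Lagrange interpolation at these values shows that $\max|(x-a')\cdot v|\geq c_1|v|/t$, with
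 $c_1$ an absolute constant.
 Since $|a-a'|\leq c_0/t$ by~\eqref{Eq:circle}, it suffices to take $c_0\leq c_1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:estimate}$]
 (1) Let $s\in S$ lie over $\xi_0+i\eta_0$, and suppose that the set $I$ of charges with
 $r_a(s)=0$ is not empty.
 By~\eqref{Eq:crit}, $\sum_{a\in I}w_a(x-a)$ is bounded near $s$.
 If $\eta_0=0$ then $I=\{\xi_0\}$, which contradicts Lemma~\ref{L:near}(1).
 So $\eta_0\neq0$.
 By~\eqref{Eq:p}, $\eta_0\cdot a=\eta_0\cdot\xi_0$ for all $a\in I$.
 Hence $\bigl(\eta_0\cdot(x-\xi_0)\bigr)\sum_{a\in I}w_a$ is bounded near $s$.
 The first factor equals $i|\eta_0|^2\neq0$ at $s$, so $W$ has no pole there.
 By continuity, it is enough to prove the remaining estimates at points where no $r_a$
 vanishes.

 Put $\tau=K^{-11}$.
 If $x\notin T(\tau)$, apply Lemma~\ref{L:near}(1) to $I=\{a:|p_a|\leq\tau\}$.
 By~\eqref{Eq:F} and~\eqref{Eq:crit} we have $|y|\leq K^C$, and so $|W|\leq K^C$.

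 If $x\in T(\tau)$, then some quadratic map $(p_a,p_b,p_c)$ is $O(\tau)$ at $x$.
 By Lemma~\ref{L:near}(2), the inverse of its derivative at $x$ has norm at most $CK$.
 Its second derivatives are bounded and $K^2\tau\to0$, so Newton's method gives a
 non-degenerate zero within $CK\tau$ of $x$.
 There are at most $CK^9$ triples, each with at most eight such zeros.
 Thus $\{|x|:x\in T(\tau)\}$ has measure at most $CK^{10}\tau=C/K$, and some sphere
 $|x|=\rho$ with $K\leq\rho\leq2K$ misses $T(\tau)$.
 The maximum principle on $\{|x|\leq\rho\}\subset S$ gives the bound.

 (2) Let $x\notin\Theta$ and $I=\{a:|p_a|\leq\delta\}$, so that $|I|\leq2$.
 By~\eqref{Eq:circle}, at most $CK$ charges have $d(a)\leq1$, and the others have
 $|p_a|\geq h$.
 So~\eqref{Eq:F} and~\eqref{Eq:crit} give
\[
  \Bigl|\sum_{a\in I}w_a(x-a)\Bigr|\ \leq\ CK\log K+CK^2\delta^{-3/2}+CK^4h^{-3/2}
   \ \leq\ CK^2\delta^{-3/2}\,.
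\]
 By Lemma~\ref{L:near}(1), $|r_a|^{-1}\leq CK^{2/3}\delta^{-1/2}$ for $a\in I$. Therefore
\begin{equation}\label{Eq:close}
   \sum_{d(a)\leq1}|r_a|^{-1}\ \leq\ CK\delta^{-1/2}\ =\ CK^{15/8}\ =\ o(h^2)\,.
\end{equation}

 Take the product of~\eqref{Eq:crit} with $\eta/|\eta|^2$ and pass to imaginary parts.
 We obtain
\begin{equation}\label{Eq:ReW}
  \Re W\ \leq\ \frac{\eta\cdot\Im\nabla F(x)}{|\eta|^2}+\sum_{a\in A_K}\epsilon_a\,,
  \qquad
  \epsilon_a\ :=\ \frac{|\Im w_a|\,|\eta\cdot(\xi-a)|}{|\eta|^2}\,.
\end{equation}
 By~\eqref{Eq:p}, $\epsilon_a\leq C|\eta|^{-2}|r_a|^{-1}$.
 If $A$ is finite, then $F=0$ and~\eqref{Eq:close} gives $\Re W\leq o(1)$.
 In that case $W(s_0)$ is a positive constant, and we take $\gamma=W(s_0)/2$.

 Now let $A$ have positive density.
 The charges with $d(a)\leq1$ contribute $o(1)$ to $\sum\epsilon_a$.
 By~\eqref{Eq:circle}, those with $1<d(a)\leq5|\eta|$ contribute at most
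\[
   C|\eta|^{-2}\sum_{s}|\eta|s^2\,(|\eta|s)^{-1/2}\ \leq\ C\,,
\]
 where $s$ runs over the powers of two between $1$ and $5|\eta|$.
 Each remaining charge has $4|\eta|\leq|\xi-a|\leq13K$.
 For it, $p_a=|\xi-a|^2(1+\theta)$ with
 $|\theta|\leq\frac94|\eta|/|\xi-a|\leq\frac9{16}$.
 Whichever sign $r_a$ has, it follows that $|\Im w_a|\leq C|\eta|\,|\xi-a|^{-4}$, and so
 $\epsilon_a\leq C|\xi-a|^{-3}$. By~\eqref{Eq:packing},
\begin{equation}\label{Eq:error}
   \sum_{a\in A_K}\epsilon_a\ \leq\ C\log(K/h)\ \leq\ C\log\log K\,.
\end{equation}

 Put $e=\eta/|\eta|$.
 As $\nabla F(\xi)$ is real, integrating~\eqref{Eq:F} from $\xi$ to $x$ gives
\begin{equation}\label{Eq:gain}
   \frac{\eta\cdot\Im\nabla F(x)}{|\eta|^2}\ =\ e\cdot\nabla^2F(0)e+O(1)
   \ =\ W(s_0)-3\sum_{a\in A_K}q_a\frac{(a\cdot e)^2}{|a|^5}+O(1)\,.
\end{equation}
 The second equality holds because $\nabla^2V(0)$ does not depend on $K$.

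 The last sum is at least $c\log K$, uniformly in $e$.
 To see this, use positive density and separation to fix $\lambda>1$ such that the shell
 $t/\lambda<|a|\leq t$ contains at least $c_2t^3$ charges for all large $t$.
 If $c_3$ is small, separation shows that at most half of them have $|a\cdot e|\leq c_3t$.
 So each such shell contributes at least a positive constant, and $B(0,10K)$ contains
 $c\log K$ disjoint ones.
 Combining~\eqref{Eq:ReW}, \eqref{Eq:error} and~\eqref{Eq:gain}, we have
\[
   \Re W\ \leq\ W(s_0)-c\log K+C\log\log K\,,
\]
 and we may take $\gamma=1$.

 (3) For a large constant $C_1$, set
\[
   \Psi\ :=\ C_1h\sqrt{|\eta|^2+h^2}\ +\
            C_1(K\delta)^2\sum_{a\in A_K}\log(|p_a|^2+\delta^2)\,.
\]
 Every term is plurisubharmonic.
 Where $|\eta|\leq h$, the Levi form of the first is at least $2^{-7/2}C_1|v|^2$.
 The Levi form of $\log(|p_a|^2+\delta^2)$ is
\[
   \frac{4\delta^2|(x-a)\cdot v|^2}{(|p_a|^2+\delta^2)^2}\,,
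\]
 which is at least $|(x-a)\cdot v|^2/\delta^2$ where $|p_a|\leq\delta$.
 By Lemma~\ref{L:near}(2), the Levi form of $\Psi$ is at least $cC_1|v|^2$ on $T(\delta)$.
 Fix $C_1$ so that both lower bounds exceed $|v|^2$.
 The first term of $\Psi$ has Lipschitz constant $C_1h$.
 The oscillation of the rest on $\Omega$ is at most
 $CK^5\delta^2\log K=CK^{3/2}\log K=o(h^2)$.
 So $\ell=4C_1h$ has the required property.
\end{proof}

\end{document}
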